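\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{alg}{Algorithm}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\title{A $0.51$-Competitive Algorithm for\\ Online Matching with General Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online matching in general graphs whose vertices arrive in adversarial order. The fractional version of this problem is settled, with optimal competitive ratio $\Gamma^*\approx 0.526$. For integral matchings, the best known ratio has remained the $1/2+\eps$ of Gamlath, Kapralov, Maggiori, Svensson and Wajc, where $\eps$ is a small unspecified constant. We give a randomized integral algorithm that is $0.51$-competitive. It rounds a new fractional algorithm online without any loss, and its analysis tracks only the probabilities that single vertices and pairs of vertices are free.
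\end{abstract}

\section{Introduction}

In the online matching problem of Karp, Vazirani and Vazirani~\cite{KVV}, one side of a bipartite graph is known in advance and the other side arrives over time. In that model a randomized algorithm can do as well as a fractional one, and both achieve the optimal ratio $1-1/e$.

Much less is known under \emph{general vertex arrivals}. Here all vertices of an arbitrary graph arrive one by one, each revealing its edges to earlier vertices. The algorithm may match the arriving vertex to a free neighbor or leave it for later arrivals, and its decisions are final. Greedy is $1/2$-competitive, and randomization is known to do slightly better. In this paper we show that it recovers a substantial part of the advantage of fractional algorithms.

\subsection{Prior Work and Our Results}

A randomized algorithm is \emph{$\alpha$-competitive} if, on every graph and arrival order fixed in advance, its expected matching size is at least $\alpha$ times the maximum matching size.

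\paragraph{Fractional algorithms.}
Wang and Wong~\cite{WW} gave a fractional algorithm with ratio $\Gamma^*\approx0.526$, and Tang and Zhang~\cite{TZ} gave another with the same ratio. Tang~\cite{Tang} recently proved that $\Gamma^*$ is optimal, even in bipartite graphs. His upper bound also applies to randomized integral algorithms.

\paragraph{Integral algorithms.}
Gamlath, Kapralov, Maggiori, Svensson and Wajc~\cite{GKMSW} showed that $1/2$ cannot be beaten under edge arrivals, but can be beaten under general vertex arrivals. Their algorithm approximately rounds a fractional solution of Wang and Wong, and has ratio $1/2+\eps$ for a sufficiently small constant $\eps$. Recent accounts~\cite{Tang,HTWZ} list this as the best known ratio. Better ratios are known for restricted inputs, such as forests and graphs of bounded degree~\cite{BST}. Our result needs no restriction.

\begin{thm}\label{thm:main}
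There is a randomized online algorithm that is $0.51$-competitive for matching in general graphs under adversarial vertex arrivals. The guarantee holds even against the maximum fractional matching.
\end{thm}

The optimal integral ratio therefore lies between $0.51$ and $\Gamma^*$. We do not determine whether it equals $\Gamma^*$.

\subsection{Our Techniques}

Suppose that an arriving vertex $v$ should be matched with total probability $p$, and that each of its many neighbors is free with probability $q$. If $p\le q$, then $v$ can pick one neighbor at random and match it if it is free. This works however the neighbors are correlated, and it gives ratio $1/2$. To do better we need $p>q$, which is impossible if the neighbors are always free together. The analysis of~\cite{GKMSW} handles this obstacle by showing that most vertices lie in small components of a random selection graph.

We take a different route. When a vertex arrives, we assume the worst: it may be perfectly correlated with any earlier vertex. We then use the fact that later random picks \emph{reduce} correlation. If later arrivals match $u$ with some probability in every state in which $u$ is free, then the probability that $u$ and another vertex are both free decreases accordingly.

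This divides the life of a vertex into two stages. While a vertex is \emph{young}, we match it only through single picks. After enough such picks it is \emph{mature}, and its correlation with other mature vertices is bounded. An arriving vertex can then make a weighted choice among all its free mature neighbors, and so achieve $p>q$. The fractional algorithm prices the two stages differently, so that it never asks for more than the rounding can deliver.

Several ingredients come from earlier work. The primal-dual water-filling scheme is that of~\cite{WW,TZ}, and the single-pick rounding is the warmup algorithm of~\cite{GKMSW}. Prices that depend on the state of a vertex at its arrival appear in fully online matching~\cite{HTWZ}. Designing a fractional algorithm so that it can be rounded losslessly is the approach of Buchbinder, Naor and Wajc~\cite{BNW} for one-sided arrivals. Weighted choice among free vertices, analyzed through product bounds and convexity, is used in online correlated selection~\cite{Gao}. What we add is a pairwise invariant that survives the arrival of arbitrarily correlated vertices, and a way to serve young and mature neighbors in the same step.

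\section{General Vertex Arrivals}

Section~\ref{sec:frac} gives the fractional algorithm. Section~\ref{sec:warm} explains it in a simple special case. Section~\ref{sec:alg} gives the rounding, and Section~\ref{sec:analysis} analyzes it. We write $N_v$ for the set of neighbors of $v$ that arrive before $v$. Derivatives at breakpoints are right derivatives.

\subsection{Finding a fractional solution}\label{sec:frac}

Fix the constants
\[
\Gamma=0.51,\qquad a=0.07,\qquad \delta=0.0022,
\]
and the functions
\[
m(s)=\sqrt{s(s+2a)},\qquad P(s)=\frac{m(s)}{m'(s)}=s+\frac{as}{s+a}.
\]
The function $m$ is increasing and concave, and $m(s)/s$ is decreasing. We will use $m$ to bound pair probabilities. The value $P(q)$ will be the total probability with which we can match mature neighbors that end up free with probability $q$.

\begin{Def}[Base potential]
Let $\Phi(s)=s/2+b(s)$ be the following continuous function on $[0,1]$. For $0<s\le0.42$, let $\Phi(s)=\frac1{m(s)}\int_0^s m(t)\,dt$, and let $\Phi(0)=0$. Beyond $0.42$, let $b$ be piecewise linear with these slopes:
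\[
\begin{array}{c|ccccc}
s&[0.42,0.52)&[0.52,0.63)&[0.63,0.70)&[0.70,0.78)&[0.78,1]\\\hline
b'(s)&0.011&0.004&0&-0.006&-0.016
\end{array}
\]
We also write $L(s)=\Phi(s)/(1-\Phi'(s))$.
\end{Def}

Each vertex has its own potential, which depends on the probability $A$ that it is left unmatched on arrival.

\begin{Def}[Vertex potentials]
For $A\in(0,1]$, let $r=r(A)$ equal $A-a$ if $A\ge 2a$, and $0$ otherwise. Define $\varphi_A$ on $[0,A]$ by
\[
\varphi_A(s)=
\begin{cases}
\Phi(s)& \text{if } s<r\quad\text{(mature)},\\[2pt]
\dfrac s2-\delta+\dfrac{r\,(b(r)+\delta)}{s}&\text{if } s\ge r\quad\text{(young)}.
\end{cases}
\]
When $r=0$, this means $\varphi_A(s)=s/2-\delta$.
\end{Def}

The next lemma lists all that we use about these potentials. Its proof is a calculation, given in Appendix~\ref{app}.

\begin{lem}\label{lem:props}
The following hold.
\begin{enumerate}
\item[(1)] $\Phi$ is concave, $0<\Phi'<1$, and $\Phi(1)>\Gamma$. For $q\in(0,1)$ we have $L(q)\le P(q)$ and $\Phi(q)\le P(q)/2$.
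\item[(2)] $\varphi_A$ is continuous, $\varphi_A(0)\le0$, and $0<\varphi_A'<1$. For $s>r(A)$ we have $1-\varphi_A'(s)=(\varphi_A(s)+\delta)/s$.
\item[(3)] If $\varphi_A(s)\ge\Phi(q)$, then $\varphi_A'(s)\le\Phi'(q)$.
\item[(4)] $\varphi_1(1)\ge\Gamma$. If $0<\Phi(q)<\Gamma$, then $L(q)<1$, and $\varphi_A(A)\ge\Gamma-\Phi(q)$ for every $A\in[1-L(q),1]$.
\end{enumerate}
\end{lem}

Each vertex $u$ receives a number $A_u$ on arrival, and we write $r_u=r(A_u)$ and $\varphi_u=\varphi_{A_u}$. It also keeps a number $q_u\in(0,A_u]$, which only decreases and will be the probability that $u$ is still available. We call $d_u=\varphi_u(q_u)$ the \emph{deficit} of $u$. Its dual variable is $y_u=\Gamma-d_u$.

An arriving vertex lowers the deficits of its neighbors to a common level $\ell$. The part of its matched mass that exceeds the neighbors' dual increase is its \emph{surplus},
\begin{equation}\label{eq:surplus}
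S(\ell)=\sum_{u\in N_v:\,d_u>\ell}\Big(q_u-\varphi_u^{-1}(\ell)-(d_u-\ell)\Big)
=\sum_{u\in N_v:\,d_u>\ell}\ \int_{\varphi_u^{-1}(\ell)}^{q_u}\big(1-\varphi_u'(s)\big)\,ds .
\end{equation}

\begin{alg}[Fractional matching]\label{alg:frac}
When $v$ arrives:
\begin{enumerate}
\item Find $\ell\in[0,\Gamma)$ with $S(\ell)=\ell$, and let $U=\{u\in N_v: d_u>\ell\}$.
\item For $u\in U$, let $q_u'=\varphi_u^{-1}(\ell)$ and $x_{uv}=q_u-q_u'$, and replace $q_u$ by $q_u'$. All other edges of $v$ get value $0$.
\item Set $A_v=1-\sum_u x_{uv}$ and $q_v=\varphi_v^{-1}(\Gamma-\ell)$.
\end{enumerate}
\end{alg}

\begin{lem}\label{lem:frac}
Algorithm~\ref{alg:frac} is well defined. Its value $\sum_e x_e$ is at least $\Gamma$ times the maximum value of a fractional matching.
\end{lem}

\begin{proof}
We show by induction that the algorithm is well defined and that all deficits lie in $(0,\Gamma]$. If $N_v=\emptyset$, then $\ell=0$ and $A_v=1$, and $q_v$ exists by Lemma~\ref{lem:props}(2) and (4).

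Otherwise $S$ is continuous and non-increasing, with $S(0)>0=S(\Gamma)$. So there is a unique solution $\ell$, and it lies in $(0,\Gamma)$. Let $q=\Phi^{-1}(\ell)$. By Lemma~\ref{lem:props}(3), every integrand in~\eqref{eq:surplus} is at least $1-\Phi'(q)$. Hence
\[
\sum_u x_{uv}\le\frac{S(\ell)}{1-\Phi'(q)}=L(q).
\]
Lemma~\ref{lem:props}(4) now gives $A_v>0$ and $\varphi_v(A_v)\ge\Gamma-\ell>0$. Thus $q_v\in(0,A_v]$ exists. The new deficits, $\ell$ and $\Gamma-\ell$, lie in $(0,\Gamma]$.

When $v$ arrives, $\sum_u y_u$ grows by $\ell+\sum_{u\in U}(d_u-\ell)$. This equals $\sum_u x_{uv}$, because $S(\ell)=\ell$. Afterwards $y_v=\ell$, and $y_u\ge\Gamma-\ell$ for all $u\in N_v$. Dual variables are nonnegative and never decrease. Therefore $y/\Gamma$ is a fractional vertex cover of value $\sum_e x_e/\Gamma$, and the claim follows by weak duality.
\end{proof}

\subsection{Warmup: rounding with a single pick}\label{sec:warm}

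Consider the same algorithm with $\Gamma=1/2$ and the potential $s/2$ for all vertices. Then $q_u'=2\ell$ for all $u\in U$, and $\sum_u x_{uv}=2\ell$. The numbers $z_u=x_{uv}/q_u$ therefore sum to at most one. So $v$ can pick at most one neighbor, choosing $u$ with probability $z_u$, and match it if it is free. This rounds losslessly, as observed in~\cite{GKMSW}.

The young part of our potential is chosen so that this rounding still works, with a little room to spare. The mature part demands more than a single pick can deliver.

\subsection{An improved algorithm}\label{sec:alg}

Our algorithm may \emph{discard} an unmatched vertex, after which it never matches that vertex. A vertex is \emph{active} if it has arrived and is neither matched nor discarded.

Fix an arrival $v$ with $N_v\neq\emptyset$. Let $\ell$ and $U$ be as in Algorithm~\ref{alg:frac}, and let
\[
q=\Phi^{-1}(\ell),\qquad P=P(q)\ge q.
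\]
From now on, $q_u$ and $q_u'$ denote the values before and after this arrival. For $u\in U$, we split $[q_u',q_u]$ into a mature part $[q_u',\hat q_u]$ and a young part $[\hat q_u,q_u]$, where $\hat q_u=\max\{q_u',\min\{q_u,r_u\}\}$. Either part may have length zero. Define
\[
z_u=1-\frac{\hat q_u}{q_u},\qquad \eps_u=\hat q_u-q_u',\qquad \zeta_u=\frac{\eps_u}{P+\eps_u},\qquad
\sigma=1-\sum_{u\in U}z_u,\qquad T=\sum_{u\in U}\eps_u .
\]
Then $x_{uv}=z_uq_u+\eps_u$. Let $D=\{u\in U:\eps_u>0\}$. For $u\in D$ we have
\[
q_u'=q<\hat q_u=q+\eps_u\le r_u.
\]
All these quantities are deterministic functions of the revealed graph.

\begin{alg}[Rounding]\label{alg:round}
When $v$ arrives, run Algorithm~\ref{alg:frac}. If $N_v=\emptyset$, go directly to step~3.
\begin{enumerate}
\item \emph{Single pick.} Pick at most one $u\in U$, choosing $u$ with probability $z_u$. If the picked vertex is active, match it to $v$.
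\item \emph{Weighted choice.} Perform this step only if no vertex was picked, which happens with probability $\sigma$. Each active $u\in D$ becomes a \emph{candidate} independently with probability $1-z_u$. Let $X$ be the sum of $\zeta_u$ over the candidates. Match $v$ to at most one candidate, choosing $u$ with probability
\begin{equation}\label{eq:choice}
\zeta_u\left(\frac{1-\lambda_u}{\sigma}+\frac{\lambda_u}{X}\right).
\end{equation}
Here $\lambda_u\in[0,1]$ is a number, depending only on the revealed graph, for which this step matches $u$ with overall probability exactly $\eps_u$.
\item If $v$ is unmatched, discard it with probability $1-q_v/A_v$.
\end{enumerate}
\end{alg}

The numbers $\lambda_u$ can be computed by maintaining the distribution of the set of active vertices. This may take exponential time, and we make no claim about running time.

\subsection{Analysis}\label{sec:analysis}

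\subsubsection{High-Level Description of Analysis}

For each vertex $u$, define
\[
g_u(s)=\begin{cases}s&\text{if } s\ge r_u,\\ r_u\,m(s)/m(r_u)&\text{if } s<r_u.\end{cases}
\]
Since $m(s)/s$ is decreasing, $g_u(s)\ge s$ and $g_u(s)/m(s)$ is non-decreasing. We prove that two invariants hold after every arrival.
\begin{enumerate}
\item[(I)] Each vertex $u$ is active with probability exactly $q_u$.
\item[(II)] If $u$ arrived before $w$, whether or not they are adjacent, then
\[
\Pr[u\text{ and }w\text{ are both active}]\le\frac{m(q_u)\,g_w(q_w)}{m(A_w)}.
\]
\end{enumerate}

We first show that the single pick leaves enough probability for the weighted choice (Lemma~\ref{lem:room}). Invariant~(II) then bounds the correlation between candidates (Lemma~\ref{lem:pair}). Together these show that the numbers $\lambda_u$ exist (Lemma~\ref{lem:key}). Finally, the choice probability~\eqref{eq:choice} is at least $\zeta_u/\sigma$ in every state, and this is enough to restore~(II) (Lemma~\ref{lem:inv}).

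In Lemmas~\ref{lem:room}--\ref{lem:key} we assume that (I) and (II) hold just before $v$ arrives.

\subsubsection{Useful Properties of the Two Steps}

\begin{lem}\label{lem:room}
Let $\theta=4Pq/(P+q)^2\le1$. Then $T\le P$ and
\[
\sigma\ \ge\ 1-\theta\left(1-\frac TP\right)\ \ge\ \frac TP .
\]
\end{lem}

\begin{proof}
We bound the integrands in~\eqref{eq:surplus}. On a mature part, Lemma~\ref{lem:props}(1) and (3) give
\[
1-\varphi_u'(s)\ge1-\Phi'(q)=\ell/L(q)\ge\ell/P.
\]
On a young part, Lemma~\ref{lem:props}(2) gives $1-\varphi_u'(s)\ge(\ell+\delta)/q_u$. Hence
\[
\ell=S(\ell)\ge\frac{\ell\,T}{P}+(\ell+\delta)\sum_{u\in U}z_u .
\]
It follows that $T\le P$ and $1-\sigma\le\frac{\ell}{\ell+\delta}(1-T/P)$.

It remains to check that $\ell/(\ell+\delta)\le\theta$, or equivalently that $\ell\,(P-q)^2/(4Pq)\le\delta$. Since $\ell=\Phi(q)\le P/2$,
\[
\frac{\ell\,(P-q)^2}{4Pq}\le\frac{(P-q)^2}{8q}=\frac{a^2q}{8(q+a)^2}\le\frac a{32}<\delta .\qedhere
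\]
\end{proof}

In particular $\sigma\ge0$, so step~1 is well defined. Also $X\le\sum_u\zeta_u\le T/P\le\sigma$. The probability~\eqref{eq:choice} therefore lies between $\zeta_u/\sigma$ and $\zeta_u/X$. So these probabilities sum to at most one, for any values $\lambda_u\in[0,1]$.

Concavity of $m$ and the identity $m'(q)=m(q)/P$ give, for $u\in D$,
\begin{equation}\label{eq:tangent}
m(\hat q_u)\le m(q)\left(1+\frac{\eps_u}{P}\right).
\end{equation}
The young part of the interval lies in the range where $g_u(s)=s$. Hence, for $u\in U$,
\begin{equation}\label{eq:young}
(1-z_u)\,g_u(q_u)=g_u(\hat q_u).
\end{equation}

For the analysis, we draw the candidates whether or not step~2 is performed. Let $G_u$ indicate that $u\in D$ is a candidate. By (I), $\E[G_u]=(1-z_u)q_u=\hat q_u$.

\begin{lem}\label{lem:pair}
For distinct $u,w\in D$,
\[
\E[G_uG_w]\le\frac{q^2}{P^3}\,(P+\eps_u)(P+\eps_w).
\]
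\end{lem}

\begin{proof}
Say $u$ arrived before $w$, and let $r=r_w$. Since $w\in D$, we have $r>q>0$, and so $A_w=r+a$. As $m(s)/s$ is decreasing, $(1-z_u)\,m(q_u)\le m(\hat q_u)$. Combining this with (II) and~\eqref{eq:young},
\[
\E[G_uG_w]\le\frac{m(\hat q_u)\,g_w(\hat q_w)}{m(A_w)}=\frac{r}{m(r)\,m(r+a)}\;m(\hat q_u)\,m(\hat q_w).
\]
We claim that
\[
\frac{r}{m(r)\,m(r+a)}\le\frac{r+a}{(r+2a)^2}\le\frac{q+a}{(q+2a)^2}=\frac{q^2}{P\,m(q)^2}.
\]
After squaring, the first inequality reads $r(r+2a)^3\le(r+a)^3(r+3a)$, and the right side exceeds the left by $a^3(2r+3a)$. The second holds because $(s+a)/(s+2a)^2$ is decreasing for $s\ge0$. The lemma now follows from~\eqref{eq:tangent}.
\end{proof}

\subsubsection{Proof of the Key Lemma}

\begin{lem}\label{lem:key}
For each $u\in D$ there is $\lambda_u\in[0,1]$ for which step~2 matches $u$ with probability exactly $\eps_u$.
\end{lem}

\begin{proof}
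Write $\eps=\eps_u$, and let $G_u/X=0$ when $G_u=0$. Step~2 matches $u$ with probability
\[
(1-\lambda_u)\,\zeta_u\hat q_u+\lambda_u\,\sigma\zeta_u\,\E[G_u/X].
\]
This is affine in $\lambda_u$ and does not depend on any other $\lambda_w$. At $\lambda_u=0$ it equals $\eps(q+\eps)/(P+\eps)\le\eps$. So it suffices to show that it is at least $\eps$ at $\lambda_u=1$.

By Jensen's inequality, $\E[G_u/X]\ge\hat q_u/\E[X\mid G_u=1]$. By Lemma~\ref{lem:pair} and the identity $\zeta_w(P+\eps_w)=\eps_w$,
\[
\E[X\mid G_u=1]\le\zeta_u+\frac{q^2(P+\eps)(T-\eps)}{P^3(q+\eps)} .
\]
The probability at $\lambda_u=1$ is thus at least $\eps$ whenever $\sigma$ is at least $(P+\eps)/(q+\eps)$ times this bound. By Lemma~\ref{lem:room}, it is enough to prove that
\begin{equation}\label{eq:goal}
1-\theta\left(1-\frac TP\right)\ \ge\ \frac{\eps}{q+\eps}+\frac{q^2(P+\eps)^2\,(T-\eps)}{P^3(q+\eps)^2}.
\end{equation}
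Both sides are affine in $T$, and $\eps\le T\le P$. So we need only check the two endpoints.

For $T=\eps$, inequality~\eqref{eq:goal} says $\theta(1-\eps/P)\le q/(q+\eps)$. This is equivalent to $4(P-\eps)(q+\eps)\le(P+q)^2$, which is the AM--GM inequality.

For $T=P$, it is equivalent to
\[
q(P+\eps)\cdot(P^2-\eps^2)\le P(q+\eps)\cdot P^2 .
\]
This holds factor by factor, since $q\le P$.
\end{proof}

\subsubsection{Maintaining the Invariants}

\begin{lem}\label{lem:inv}
Algorithm~\ref{alg:round} is well defined, maintains (I) and (II), and matches each edge $e$ with probability exactly $x_e$.
\end{lem}

\begin{proof}
We use induction on the arrivals. Consider the arrival of $v$, and set $q_u'=q_u$ for earlier vertices $u\notin U$. By Lemmas~\ref{lem:room} and~\ref{lem:key}, steps~1 and~2 are well defined. They match each $u\in U$ to $v$ with probability $z_uq_u+\eps_u=x_{uv}$. So every earlier vertex $u$ is now active with probability $q_u'$. Also, $v$ is unmatched with probability $A_v$, and hence active with probability $q_v$ after step~3. This proves (I).

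\emph{Pairs of earlier vertices.} Condition on any set of active vertices that contains $u\in U$. Since~\eqref{eq:choice} is at least $\zeta_u/\sigma$, the vertex $v$ matches $u$ with conditional probability at least $h_u=z_u+(1-z_u)\zeta_u$. Set $h_u=0$ for $u\notin U$. We claim that
\begin{equation}\label{eq:decay}
1-h_u\le\frac{g_u(q_u')}{g_u(q_u)}\le\frac{m(q_u')}{m(q_u)} .
\end{equation}
The second inequality holds because $g_u/m$ is non-decreasing. The first is trivial for $u\notin U$. For $u\in U$, we have $1-h_u=(1-z_u)(1-\zeta_u)$, and $1-z_u=g_u(\hat q_u)/g_u(q_u)$ by~\eqref{eq:young}. If $u\notin D$, then $\zeta_u=0$ and $\hat q_u=q_u'$, and we are done. If $u\in D$, then~\eqref{eq:tangent} gives
\[
1-\zeta_u=\frac{P}{P+\eps_u}\le\frac{m(q)}{m(\hat q_u)}=\frac{g_u(q_u')}{g_u(\hat q_u)},
\]
which proves the claim.

Now $v$ matches at most one vertex. So if $u$ and $w$ are both active, they both stay active with conditional probability at most $1-h_u-h_w\le(1-h_u)(1-h_w)$. By~\eqref{eq:decay}, invariant (II) is preserved for this pair.

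\emph{Pairs containing $v$.} Let $u$ be any earlier vertex. Just before step~3, the probability that $u$ is active and $v$ is unmatched is at most
\[
\min\{q_u',A_v\}\le\frac{m(q_u')\,A_v}{m(A_v)}.
\]
Indeed, if $q_u'\ge A_v$, this holds because $m$ is increasing, and otherwise it holds because $m(s)/s$ is decreasing. Step~3 multiplies the probability by $q_v/A_v$. Since $q_v\le g_v(q_v)$, invariant (II) holds for $u$ and $v$.
\end{proof}

\subsubsection{Calculating the Competitive Ratio}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:inv}, the expected size of the matching is $\sum_e x_e$. By Lemma~\ref{lem:frac}, this is at least $0.51$ times the maximum value of a fractional matching, and hence at least $0.51$ times the maximum matching size.
\end{proof}

\noindent\textbf{Remark.} Our approach falls short of $\Gamma^*$ in two places. We allow a new vertex to be perfectly correlated with every earlier one, which forces a young stage. We also have $P(q)<2q$, whereas the optimal algorithm of~\cite{WW} may match an arriving vertex to a constant extent while its neighbors are almost saturated.

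\appendix
\section{Deferred Proofs of Section~\ref{sec:frac}}\label{app}

Here we prove Lemma~\ref{lem:props}. Let
\[
\xi(s)=L(s)\,b'(s)=L(s)/2-\Phi(s).
\]

\paragraph{Closed forms.}
For $0<s<0.42$, write $c=1+s/a=\cosh t$, so that $m(s)=a\sinh t$. Integrating, we get
\[
b(s)=\frac a2\big(1-\rho(c)\big),\qquad\text{where}\quad
\rho(c)=\frac{\operatorname{arccosh}c}{\sqrt{c^2-1}}=\int_0^\infty\frac{dy}{y^2+2cy+1}.
\]
The integral shows that $\rho$ is convex and decreasing, with $\rho'(1)=-1/3$. So on this range $b$ is concave and $0<b'<1/6$. From $(m\Phi)'=m$ we get $\Phi'=1-\Phi/P$. Thus on this range
\[
L=P=a\left(c-\frac1c\right),\qquad \xi=\frac a2\left(\rho(c)-\frac1c\right)>0 .
\]
These formulas give the following values, rounded to six decimals. The last value of $\xi$ is a left limit.
\[
\begin{array}{c|cccccccc}
s&0.035&0.07&0.105&0.14&0.21&0.28&0.37&0.42\\\hline
\xi(s)&.006795&.009112&.009933&.010146&.009897&.009378&.008673&.008306
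\end{array}
\]
\[
\begin{array}{c|ccccccccc}
s&0.105&0.175&0.245&0.35&0.42&0.52&0.63&0.78&0.93\\\hline
b(s)&.011067&.014914&.017573&.020341&.021694&.022794&.023234&.022754&.020354
\end{array}
\]

\paragraph{Proof of (1).}
The left derivative of $b$ at $0.42$ is $\xi/P>0.017$, and the later slopes are smaller and decreasing. So $b$ is concave on $[0,1]$, with $-0.016\le b'\le1/6$ and $0\le b<0.0233$. Also $b(1)>0.019$, so $\Phi(1)>\Gamma$.

For $q<0.42$ we have $L=P$ and $\Phi=P/2-\xi\le P/2$. For $q\ge0.42$ we have $P(q)\ge q+0.06$. This gives $\Phi(q)\le P(q)/2$, and also $L(q)\le P(q)$, since
\[
L(q)-q=\frac{b(q)+q\,b'(q)}{1/2-b'(q)}\le\frac{0.0233+0.52\cdot0.011}{0.489}<0.06 .
\]

\paragraph{Proof of (2).}
The two formulas for $\varphi_A$ agree at $s=r$ when $r>0$, and $\varphi_A(0)\in\{0,-\delta\}$. Let $B=r(b(r)+\delta)$. On the young range,
\[
1-\varphi_A'(s)=\frac12+\frac{B}{s^2}=\frac{\varphi_A(s)+\delta}{s}.
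\]
If $r=0$, then $B=0$. Otherwise $r\ge a$, and $0<B/s^2\le b(r)/r+\delta/a\le1/6+\delta/a<1/2$. So $0<\varphi_A'\le1/2$ on the young range. On the mature range, apply (1).

\paragraph{Proof of (3).}
If $s<r$, then $s\ge q$, and the claim follows from concavity of $\Phi$. Let $s\ge r$. If $b'(q)\ge0$, then $\varphi_A'(s)\le1/2\le\Phi'(q)$.

Otherwise $q\ge0.7$, so
\[
0.373<\Phi(q)\le\varphi_A(s)\le s/2+b(r)<s/2+0.0233.
\]
Hence $A\ge s>0.69$, and $r=A-a\in[0.62,0.93]$. In this range $b(r)>0.02$ and $r/A^2\ge0.93$. Therefore $B/s^2\ge r\,b(r)/A^2>0.016$, and $\varphi_A'(s)<0.484\le\Phi'(q)$.

\paragraph{Proof of (4).}
Write $\varphi_A(A)=A/2+\beta(A)$. Then $\beta(A)=-\delta$ for $A<2a$, and
\[
\beta(A)+\delta=\Big(1-\frac aA\Big)\big(b(A-a)+\delta\big)\qquad\text{for }A\ge2a .
\]
In particular $\beta\ge-\delta$ everywhere. The function $\beta$ jumps up at $2a$, and elsewhere $\beta'\ge-0.016$. So $A\mapsto\varphi_A(A)$ is increasing.

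On $[2a,1]$, the function $\beta+\delta$ is a product of two positive concave functions, and so it is log-concave. Its minimum over any subinterval is therefore attained at an endpoint. The values of $b$ above give the following lower bounds.
\[
\begin{array}{c|cccccc}
A&0.175&0.245&0.315&0.42&0.52&0.57\\\hline
\beta(A)\ge&.00575&.01002&.01317&.01658&.01876&.01953
\end{array}
\]
\[
\begin{array}{c|ccccc}
A&0.664&0.86&0.90&0.95&1\\\hline
\beta(A)\ge&.02042&.02057&.02007&.01943&.01877
\end{array}
\]
The last entry shows that $\varphi_1(1)\ge\Gamma$. Since $\Phi=L/2-\xi$ and $\varphi_A(A)$ is increasing in $A$, it remains to prove that
\begin{equation}\label{eq:final}
L(q)<1\quad\text{and}\quad\beta\big(1-L(q)\big)\ge0.01+\xi(q)\qquad\text{whenever }0<\Phi(q)<\Gamma .
\end{equation}

We first determine the shape of $\xi$ on $(0,0.42)$. There $P'=1+1/c^2$ and $\Phi'=1/2+\xi/P$, so
\[
\xi'=\frac{H-\xi}{P},\qquad\text{where}\quad H=\frac{P}{2c^2}=\frac{a(c^2-1)}{2c^3}.
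\]
For $c\le\sqrt3$ we have $\xi<P/6\le H$. For $c>\sqrt3$, the function $H$ is strictly decreasing. So $\xi-H$ has positive derivative at each of its zeros, and hence has at most one zero. At $c=3$ (that is, $s=0.14$) we have $\xi<H=4a/27$. At $c=4$ (that is, $s=0.21$) we have $\xi>H=15a/128$. Thus $\xi$ increases up to a point of $(0.14,0.21)$ and decreases after it. Its maximum is less than $4a/27<0.01038$.

On each linear piece of $b$, both $L$ and $\xi$ are affine in $q$, so their extremes occur at the ends of the piece. In the last piece, $\Phi(q)<\Gamma$ gives $L(q)<0.51/0.516$. We obtain the table below. The fourth column is an interval containing $1-L(q)$. The fifth is the lower bound on $\beta$ given by the endpoints of that interval, or by $\beta\ge-\delta$ in the last row.
\[
\begin{array}{c|c|r|c|r}
q&L(q)\in&\xi(q)\le&1-L(q)\in&\beta(1-L(q))\ge\\\hline
(0,\,0.035)&[0,\,0.059]&0.00680&[0.90,\,1]&0.01877\\
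{[0.035,\,0.07)}&[0.058,\,0.105]&0.00912&[0.86,\,0.95]&0.01943\\
{[0.07,\,0.105)}&[0.105,\,0.147]&0.00994&[0.664,\,0.90]&0.02007\\
{[0.105,\,0.28)}&[0.147,\,0.336]&0.01038&[0.664,\,0.86]&0.02042\\
{[0.28,\,0.37)}&[0.336,\,0.429]&0.00938&[0.57,\,0.86]&0.01953\\
{[0.37,\,0.42)}&[0.428,\,0.480]&0.00868&[0.52,\,0.86]&0.01876\\
{[0.42,\,0.52)}&[0.473,\,0.579]&0.00637&[0.42,\,0.86]&0.01658\\
{[0.52,\,0.63)}&[0.570,\,0.682]&0.00273&[0.315,\,0.86]&0.01317\\
{[0.63,\,0.70)}&[0.676,\,0.747]&0&[0.245,\,0.86]&0.01002\\
{[0.70,\,0.78)}&[0.737,\,0.816]&-0.00442&[0.175,\,0.86]&0.00575\\
{[0.78,\,\Phi^{-1}(\Gamma))}&[0.799,\,0.989]&-0.01278&(0,\,1]&-0.00220
\end{array}
\]
In every row, $L(q)<1$ and the fifth entry exceeds the third by more than $0.01$. This proves~\eqref{eq:final}, and with it Lemma~\ref{lem:props}.\qed

\end{document}
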